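# Outcome Logic with Finite Proofs: Expressive Assertion Languages for Branching Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook's completeness theorem for Hoare Logic gives every valid specification a finite derivation in a fixed assertion syntax. For Outcome Logic, whose programs branch with weights from a semiring, completeness was known only with arbitrary sets as assertions and with infinitely branching derivations. Finding an expressive syntax was left open.

In this article, we give such a syntax for every semiring that Outcome Logic admits, and prove relative completeness with derivations computable in polynomial time. The syntax adds logical variables for arrays of weights. We show that its full strength is unavoidable over every total semiring, although first-order specifications have complete first-order proofs. Finally, we determine in which of the six standard models the original connectives already suffice. They do for deterministic, probabilistic, tropical, and formal-language weights. They do not for sets or multisets, even when countably infinite formulas and derivations are allowed.

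## 1 Introduction

The method of Floyd [1967] and Hoare [1969] verifies a program by annotating it with assertions, so its reach depends on which assertions can be written down. Cook [1978] called an assertion language *expressive* if it is closed under strongest postconditions. He proved that, in an expressive language, every valid triple has a finite derivation relative to an oracle for entailments.

Outcome Logic (OL) extends the method to programs that branch [Zilberstein et al. 2023]. Its assertions describe weighted collections of states, and its *outcome conjunction* $\varphi\oplus\psi$ splits a collection in two. Varying the semiring of weights yields logics for nondeterminism, probability, cost, and more. Zilberstein [2025] proved OL relatively complete for all of these at once.

That theorem is extensional. An assertion is any set of collections, and the derivations in the proof have one premise for each collection satisfying the precondition, typically uncountably many. The same article leaves open what an expressive syntactic language would be, both for OL and for probabilistic Hoare logics.

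There are answers for individual effects. Batz et al. [2021] gave an expressive language of expected values, and Sun et al. [2024] a relatively complete probabilistic Hoare logic with loops. Most recently, Dardinier et al. [2026] proved a relational logic for nondeterministic programs complete for syntactic assertions. These results each concern one kind of branching, and they do not settle the question for OL's connectives. Our contributions are as follows.

- After an overview (Section 2) and the program semantics (Section 3), we define a language $\mathcal L$ containing all the connectives of OL and prove it **expressive over every semiring**. Every valid triple has a **finite derivation**, computable in polynomial time, using schematic forms of the original rules (Section 4).

- We show that the **first-order fragment is complete on its own** over every semiring, although it need not be expressive (Section 5).

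- We prove that $\mathcal L$ is **minimal** over total semirings. With one spare program variable, each of its assertions is the strongest postcondition of a formula built from OL's own connectives (Section 6).

- We **classify the six standard models** (Section 7). OL's own connectives are expressive and complete in four, including the probabilistic one. In the other two, we give a valid triple that even the original proof system cannot derive when its assertions are countably generated and its rules have countably many premises.

- We discuss earlier work (Section 8) and limitations (Section 9).

## 2 Overview

### 2.1 Naming the Initial Collection

Zilberstein [2025] illustrates the difficulty with the program $\mathsf{skip}+(x:=x+1)$ and the precondition that $x\ge0$ with total weight $\mathbf 1$. The strongest postcondition must record that both branches started from the same collection. We name that collection with an array $w$. Writing $\mathbb E[[x=s]]$ for the current weight of the state $s$, the postcondition is

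$$\exists w.\ \ \textstyle\sum_s w(s)=\mathbf 1\ \land\ (\forall s<0.\ w(s)=\mathbf 0)\ \land\ \forall s.\ \mathbb E[[x=s]]=w(s)+w(s-1).$$

A single derivation with $w$ free then replaces the uncountable family of derivations.

### 2.2 Reasoning About One Weight at a Time

A program acts on collections as a function, so weakest preconditions commute with all Boolean connectives and quantifiers. It also acts linearly, so the weakest precondition of an atom $\mathbb E[f]=t$ is another such atom. First-order postconditions can therefore be proved one atom at a time, without arrays.

### 2.3 The Power and Limits of Splitting

If a collection contains a reservoir of states of maximal weight, then $\oplus$ can lower those weights arbitrarily, which simulates a quantifier over arrays. A program can discard the reservoir and later rebuild it. An assertion placed between these two steps must do the same work without the reservoir.

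With real weights this is possible, because one real can encode an array. With Boolean weights, the only resource left is the choice of a subset of the current states. A Ramsey-theoretic argument shows that this is too little.

## 3 Weighted Program Semantics

We use the setting of Zilberstein [2025]. Fix a naturally ordered, Scott continuous, partial semiring $\langle U,+,\cdot,\mathbf 0,\mathbf 1\rangle$ with greatest element $\mathsf{top}$ and $\mathbf 0\neq\mathbf 1$. Here $u\le u'$ means that $u+u''=u'$ for some $u''$. The semiring is *total* if $+$ is total. A countable sum is defined when all its finite subsums are, and is their supremum. We use the following standard properties [Zilberstein 2025, §3.1 and Appendix A].

- **(S1)** Sums may be regrouped along any partition of the index set, one side being defined iff the other is. Multiplication distributes over defined sums on both sides.
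- **(S2)** If $\sum_i u_i$ is defined, then so is $\sum_i u_i\cdot u_i'$, for any weights $u'_i$.
- **(S3)** A defined sum is $\mathbf 0$ iff all its terms are $\mathbf 0$.

The six standard models are below. All but $\mathsf{Det}$ and $\mathsf{Prob}$ are total.

| Model | Weights | Sum | Product |
|---|---|---|---|
| $\mathsf{Bool}$ | $\{0,1\}$ | $\lor$ | $\land$ |
| $\mathsf{Det}$ | $\{0,1\}$ | $\lor$, with $1+1$ undefined | $\land$ |
| $\mathsf{Nat}$ | $\mathbb N\cup\{\infty\}$ | $+$ | $\times$ |
| $\mathsf{Prob}$ | $[0,1]$ | $+$, undefined above $1$ | $\times$ |
| $\mathsf{Trop}$ | $[0,\infty]$ | $\min$ | $+$ |
| $\mathsf{Lang}$ | sets of finite or infinite words | $\cup$ | concatenation |

Fix integer program variables $\bar x=x_1,\dots,x_d$ with $d\geq 1$, and let $\Sigma=\mathbb Z^d$. A *collection* is a function $m:\Sigma\to U$ whose mass $|m|=\sum_\sigma m(\sigma)$ is defined. The collection $\eta(\sigma)$ has weight $\mathbf 1$ at $\sigma$ and $\mathbf 0$ elsewhere. Programs are given by

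$$C::=\mathsf{skip}\mid x:=E\mid \mathsf{assume}\ e\mid C;C\mid C+C\mid C^{\langle e,e'\rangle}\qquad\qquad e::=b\mid u$$

where $E$ is an integer polynomial, $b$ is a formula of first-order arithmetic, and $u\in U$. Algorithms treat weight literals as atomic symbols. We write $[b]$ for $\mathbf 1$ if $b$ holds and $\mathbf 0$ otherwise, and $C^\star$ for $C^{\langle\mathbf 1,\mathbf 1\rangle}$.

A program denotes a $\Sigma\times\Sigma$ matrix $K_C$:

$$\begin{aligned}
K_{\mathsf{skip}}(\sigma,\tau)&=[\sigma=\tau] & K_{C_1;C_2}&=K_{C_1}K_{C_2}\\
K_{x:=E}(\sigma,\tau)&=[\tau=\sigma[x\mapsto E(\sigma)]] & K_{C_1+C_2}&=K_{C_1}+K_{C_2}\\
K_{\mathsf{assume}\ e}(\sigma,\tau)&=[\sigma=\tau]\cdot e(\sigma) & K_{C^{\langle e,e'\rangle}}&=\textstyle\sum_{n\ge0}(K_{\mathsf{assume}\ e;\,C})^n\,K_{\mathsf{assume}\ e'}
\end{aligned}$$

The last equation is the unrolled form of the fixed point semantics [Zilberstein 2025, §4.4]. As there, programs are assumed well formed: for every subprogram, these sums exist and each row is a collection. Running $C$ on $m$ gives the product $mK_C$, which is a collection by (S1) and (S2).

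## 4 Syntactic Outcome Logic

### 4.1 Outcome Assertions

Logical variables have three sorts.

- *Integers* are written $i,j,k,n$, and $s,r,q$ denote $d$-tuples of distinct integer variables.
- *Weights* are written $a,c$.
- *Arrays* are written $w$. An array of arity $k$ is an arbitrary function $\mathbb Z^k\to U$.

Let $v$ be a variable of any sort. From now on, polynomials $E$ and arithmetic formulas $P$ may also mention integer logical variables. Weight terms are

$$f,g::=u\mid a\mid[P]\mid w(\bar E)\mid f+f\mid f\cdot f\mid \textstyle\sum_{\bar\imath}f\mid\prod_{i<E}f .$$

A sum ranges over all integer tuples $\bar\imath$, and a product over $0\le i<E$ in increasing order. A term or arithmetic formula without program variables is *pure*. We use $t$ for pure terms and $A$ for pure arithmetic formulas.

An undefined sum evaluates to $\mathbf 0$. By (S3), the formula $\sum_{\bar\imath}f=t\land(t=\mathbf 0\Rightarrow\forall\bar\imath.\,f=\mathbf 0)$ says that the sum is defined and equals $t$. We abbreviate it $\sum_{\bar\imath} f\doteq t$, and likewise for binary sums.

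**Definition 4.1 (Assertions).** The language $\mathcal L$ is

$$\begin{aligned}\varphi::={}&\top\mid\lceil P\rceil^{(t)}\mid\varphi\oplus\varphi\mid\textstyle\bigoplus_{\bar\imath}\varphi\mid t\odot\varphi\mid\varphi\odot t\mid\neg\varphi\mid\varphi\land\varphi\mid\exists v.\,\varphi\\ \mid{}& A\mid t=t\mid\mathbb E[f]=t .\end{aligned}$$

The *native* fragment $\mathcal N$ uses only the first line, has no arrays, and has only the terms $u$, $a$, and $[A]$. The *first-order* fragment $\mathcal F$ has no arrays and no $\oplus$, $\bigoplus$, or $\odot$. An assertion is *pure* if it is built from atoms $A$ and $t=t'$ using $\neg,\land,\exists$.

Thus $\mathcal N$ consists of the connectives of Zilberstein [2025], with their original meaning. Under a valuation of the logical variables, a collection $m$ satisfies:

- $\lceil P\rceil^{(t)}$ if $|m|=t$ and $P$ holds on the support of $m$;
- $\varphi\oplus\psi$ or $\bigoplus_{\bar\imath}\varphi$ if $m$ is a sum of collections satisfying the respective operands;
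- $t\odot\varphi$ if $m=t\cdot m'$ for some $m'\vDash\varphi$, and symmetrically for $\varphi\odot t$;
- $\mathbb E[f]=t$ if $\sum_\sigma m(\sigma)\cdot f(\sigma)=t$. This sum exists by (S2).

We omit the superscript $(\mathbf 1)$ and use the following abbreviations.

$$\begin{aligned}
\Box P&\triangleq\exists a.\,\lceil P\rceil^{(a)} & \mathsf{Wt}(P,t)&\triangleq\lceil P\rceil^{(t)}\oplus\Box\neg P & \delta_s&\triangleq\lceil\bar x=s\rceil\\
\mathsf{Sat}\,\varphi&\triangleq(\mathbf 0\odot\varphi)\oplus\top & \mathsf{Is}(f)&\triangleq\forall s.\,\mathbb E[[\bar x=s]]=f(s) & \mathsf{Coll}(f)&\triangleq\exists a.\,\textstyle\sum_s f(s)\doteq a
\end{aligned}$$

Here $\mathsf{Wt}(P,t)$ says that the states satisfying $P$ have total weight $t$. The assertion $\mathsf{Sat}\,\varphi$ holds of every collection if $\varphi$ has a model, and of none otherwise. For a pure term $f(s)$, the only possible model of $\mathsf{Is}(f)$ is $f$ itself, and $\mathsf{Coll}(f)$ says that $f$ is a collection. We also write

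$$\textstyle\bigoplus_{n\ge0}\psi\ \triangleq\ \bigoplus_n\big((\mathsf{Sat}\lceil n\ge0\rceil\land\psi)\lor(\mathsf{Sat}\lceil n<0\rceil\land\lceil\mathsf{true}\rceil^{(\mathbf 0)})\big).$$

A triple is valid, written $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$, if $m\vDash\varphi$ implies $mK_C\vDash\psi$ under every valuation. A language is *expressive* if, for every $C$ and every $\varphi$ in it, it defines $\mathsf{post}(C,\varphi)=\{mK_C\mid m\vDash\varphi\}$.

### 4.2 Inference Rules

Every rule has finitely many premises. In Assume, $e(s)$ is $u$ or $[b[s/\bar x]]$. In Exists, the *guard* $\theta$ is pure or has the form $\mathsf{Sat}\,\chi$, so its truth does not depend on the collection.

$$\frac{}{\langle\varphi\rangle\,\mathsf{skip}\,\langle\varphi\rangle}\ \text{Skip}\qquad
\frac{}{\langle\lceil P[E/x]\rceil\rangle\,x:=E\,\langle\lceil P\rceil\rangle}\ \text{Assign}\qquad
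\frac{}{\langle\delta_s\rangle\,\mathsf{assume}\ e\,\langle\lceil\bar x=s\rceil^{(e(s))}\rangle}\ \text{Assume}$$

$$\frac{\langle\varphi\rangle C_1\langle\vartheta\rangle\quad\langle\vartheta\rangle C_2\langle\psi\rangle}{\langle\varphi\rangle\,C_1;C_2\,\langle\psi\rangle}\ \text{Seq}\qquad
\frac{\langle\varphi\rangle C_1\langle\psi_1\rangle\quad\langle\varphi\rangle C_2\langle\psi_2\rangle\quad\vDash\psi_1\oplus\psi_2\Rightarrow\psi}{\langle\varphi\rangle\,C_1+C_2\,\langle\psi\rangle}\ \text{Plus}$$

$$\frac{\langle\varphi\rangle\,\mathsf{assume}\ e;C\,\langle\varphi[n+1/n]\rangle\quad\langle\varphi\rangle\,\mathsf{assume}\ e'\,\langle\psi\rangle\quad\vDash(\bigoplus_{n\ge0}\psi)\Rightarrow\psi'}{\langle\varphi[0/n]\rangle\,C^{\langle e,e'\rangle}\,\langle\psi'\rangle}\ \text{Iter}$$

$$\frac{\langle\varphi\rangle C\langle\psi\rangle}{\langle a\odot\varphi\rangle C\langle a\odot\psi\rangle}\ \text{Scale}\qquad
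\frac{\langle\varphi\rangle C\langle\psi\rangle}{\langle\bigoplus_{\bar\imath}\varphi\rangle C\langle\bigoplus_{\bar\imath}\psi\rangle}\ \text{Choice}\qquad
\frac{\langle\varphi\rangle C\langle\psi\rangle}{\langle\exists v.\,\theta\land\varphi\rangle C\langle\exists v.\,\theta\land\psi\rangle}\ \text{Exists}$$

$$\frac{\vDash\varphi'\Rightarrow\varphi\quad\langle\varphi\rangle C\langle\psi\rangle\quad\vDash\psi\Rightarrow\psi'}{\langle\varphi'\rangle C\langle\psi'\rangle}\ \text{Consequence}$$

We write $\vdash$ for derivability by a finite tree of these rules.

### 4.3 Soundness and Relative Completeness

**Theorem 4.2 (Soundness).** *If $\vdash\langle\varphi\rangle C\langle\psi\rangle$, then $\vDash\langle\varphi\rangle C\langle\psi\rangle$.*

*Proof.* Under each valuation, every rule is an instance of the sound rule of the same name in Zilberstein [2025], followed by Consequence in the case of Plus. The families of premises required there for Iter, Choice, and Exists are obtained by varying $n$, $\bar\imath$, and $v$. For Exists, the index set consists of the values of $v$ that satisfy $\theta$. ∎

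Completeness uses two encodings, both constructed in polynomial time in Appendix A.

**Lemma 4.3 (Kernels).** *For every $C$, there are pure array-free terms $\kappa_C(s,r)$ and $\pi_C(n,s,r)$ that denote $K_C(s,r)$ and, for $n\ge0$, $(K_C)^n(s,r)$.*

**Lemma 4.4 (Reflection).** *For every $\varphi\in\mathcal L$ and pure term $f(s)$, there is a pure assertion $\varphi@f$ such that, whenever $f$ denotes a collection $m$, $\varphi@f$ holds iff $m\vDash\varphi$.*

Let $f\kappa_C$ be the term $r\mapsto\sum_s f(s)\cdot\kappa_C(s,r)$. It denotes $mK_C$ whenever $f$ denotes a collection $m$. The two lemmas therefore give the following.

**Theorem 4.5 (Expressiveness).** *Let $w$ be fresh. Then $\mathsf{post}(C,\varphi)$ is defined by*

$$\exists w.\ \mathsf{Coll}(w)\land\varphi@w\land\mathsf{Is}(w\kappa_C),$$

*and the weakest precondition $\{m\mid mK_C\vDash\psi\}$ is defined by $\exists w.\ \mathsf{Is}(w)\land\psi@(w\kappa_C)$.*

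To derive the strongest postcondition, we begin with a single initial state. The *point triple* of $C$ is

$$\langle\delta_s\rangle\ C\ \langle\mathsf{Is}(\kappa_C(s,\cdot))\rangle ,$$

where the tuple $s$ is chosen fresh at each use.

**Lemma 4.6 (Lifting).** *For any pure term $f$, the triple $\langle\mathsf{Is}(f)\rangle\,C\,\langle\mathsf{Is}(f\kappa_C)\rangle$ is derivable from the point triple of $C$ in four steps.*

*Proof.* Apply Scale with a fresh $a$, then Exists with guard $a=f(s)$, then Choice over $s$. This gives

$$\big\langle\textstyle\bigoplus_s\exists a.\ a=f(s)\land a\odot\delta_s\big\rangle\ C\ \big\langle\bigoplus_s\exists a.\ a=f(s)\land a\odot\mathsf{Is}(\kappa_C(s,\cdot))\big\rangle .$$

A model of $\mathsf{Is}(f)$ equals $\sum_s f(s)\cdot\eta(s)$, so it satisfies this precondition. A model of the postcondition equals $\sum_s f(s)\cdot K_C(s,\cdot)$, so it satisfies $\mathsf{Is}(f\kappa_C)$. Conclude by Consequence. ∎

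**Lemma 4.7 (Derivability of Point Triples).** *The point triple of $C$ has an array-free derivation with $O(|C|)$ steps.*

*Proof.* By induction on $C$, using Consequence silently.

- For $\mathsf{skip}$ and $\mathsf{assume}\ e$, use the axiom. For $x_l:=E$, use Assign with $P$ stating that $\bar x$ equals $s$ with its $l$-th entry replaced by $E[s/\bar x]$.

- For $C_1;C_2$, lift the point triple of $C_2$ with $f=\kappa_{C_1}(s,\cdot)$. Apply Seq to the point triple of $C_1$ and the result.

- For $C_1+C_2$, apply Plus to the two point triples. The side condition holds because $K_{C_1+C_2}=K_{C_1}+K_{C_2}$.

- For $C^{\langle e,e'\rangle}$, let $B=\mathsf{assume}\ e;C$. The previous cases give the point triples of $B$ and $\mathsf{assume}\ e'$. Put
$$f_n=\pi_B(n,s,\cdot),\qquad\varphi=(n\ge0\land\mathsf{Is}(f_n)),\qquad\psi=\mathsf{Is}(f_n\kappa_{\mathsf{assume}\ e'}).$$
Lifting gives $\langle\mathsf{Is}(f_n)\rangle B\langle\mathsf{Is}(f_n\kappa_B)\rangle$. Exists, with an unused variable and guard $n\ge0$, adds $n\ge0$ to both sides. For such $n$ we have $f_n\kappa_B=f_{n+1}$, so we obtain $\langle\varphi\rangle B\langle\varphi[n+1/n]\rangle$. Lifting also gives $\langle\varphi\rangle\,\mathsf{assume}\ e'\,\langle\psi\rangle$. A model of $\bigoplus_{n\ge0}\psi$ is row $s$ of $\sum_{n\ge0}K_B^nK_{\mathsf{assume}\ e'}$, and $\varphi[0/n]$ is equivalent to $\delta_s$. So Iter applies.

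Each case uses each subderivation once and adds boundedly many steps. ∎

**Theorem 4.8 (Relative Completeness).** *Over every semiring, for all $\varphi,\psi\in\mathcal L$,*

$$\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle\quad\implies\quad\vdash\langle\varphi\rangle\,C\,\langle\psi\rangle .$$

*The derivation has $O(|C|)$ steps and is computable in polynomial time from the triple. All its side conditions except one hold whether or not the triple is valid.*

*Proof.* Lemmas 4.7 and 4.6 give $\langle\mathsf{Is}(w)\rangle C\langle\mathsf{Is}(w\kappa_C)\rangle$ for a fresh $w$. Apply Exists to $w$ with guard $\mathsf{Coll}(w)\land\varphi@w$. The resulting precondition is equivalent to $\varphi$. The resulting postcondition defines $\mathsf{post}(C,\varphi)$ by Theorem 4.5, so it implies $\psi$ exactly when the triple is valid. Conclude by Consequence. Every formula used has polynomial size. ∎

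For our programs, this strengthens the extensional theorem. Given any set $X$ of collections, add a pure atom "$w\in X$" to $\mathcal L$. Then $\exists w.\,\mathsf{Is}(w)\land w\in X$ denotes $X$, and the proofs above are unchanged. So valid triples of semantic assertions also have finite derivations.

## 5 The First-Order Fragment

The fragment $\mathcal F$ need not be expressive. Over $\mathsf{Bool}$, let $\varphi\in\mathcal F$ say that $y$ has a single value $n$ and that the values of $x$ form an infinite branch of the $n$-th computable tree. Then $\eta(0,n)\in\mathsf{post}(x:=0,\varphi)$ iff that tree has an infinite branch, which is a $\Sigma^1_1$-complete property of $n$. But every $\mathcal F$-assertion is arithmetical on collections of the form $\eta(\sigma)$.

Nevertheless, first-order specifications have first-order proofs. Let $\vdash_{\mathcal F}$ be the system in which all triples use assertions from $\mathcal F$, and Scale and Choice are replaced by the following rules.

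$$\frac{\langle\varphi_1\rangle C\langle\psi_1\rangle\quad\langle\varphi_2\rangle C\langle\psi_2\rangle}{\langle\varphi_1\land\varphi_2\rangle C\langle\psi_1\land\psi_2\rangle}\ \text{Conj}\qquad
\frac{\langle\varphi_1\rangle C\langle\psi_1\rangle\quad\langle\varphi_2\rangle C\langle\psi_2\rangle}{\langle\varphi_1\lor\varphi_2\rangle C\langle\psi_1\lor\psi_2\rangle}\ \text{Disj}$$

$$\frac{\langle\varphi\rangle C\langle\psi\rangle}{\langle\forall v.\varphi\rangle C\langle\forall v.\psi\rangle}\ \text{Forall}\qquad
\frac{\langle\delta_s\rangle\,C\,\langle\mathbb E[f]=g[s/\bar x]\rangle\quad s\text{ not free in }f,g}{\langle\mathbb E[g]=t\rangle\,C\,\langle\mathbb E[f]=t\rangle}\ \text{Linear}$$

The first three rules are plainly sound. The premise of Linear says that $K_Cf=g$ as column vectors, so its conclusion follows from $(mK_C)f=m(K_Cf)$.

By (S3), $\lceil P\rceil^{(t)}$ is equivalent to $\mathbb E[\mathbf 1]=t\land\mathbb E[[\neg P]]=\mathbf 0$. We treat it as that abbreviation in this section. The side conditions of Plus and Iter still mention outcome conjunctions, but these can be removed.

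**Lemma 5.1.** *Each side condition of $\vdash_{\mathcal F}$ is equivalent to the validity of an $\mathcal F$-assertion with one more program variable.*

*Proof.* Let $z$ be the new variable. By (S1), collections over $\Sigma\times\mathbb Z$ correspond to families $(m_j)_{j\in\mathbb Z}$ whose sum is a collection. An assertion $\chi\in\mathcal F$ not mentioning $z$ describes that sum. Replacing each $\mathbb E[f]$ in $\chi$ by $\mathbb E[[z=j]\cdot f]$ gives an assertion $\chi{\restriction}j$ that describes $m_j$. The side conditions of Plus and Iter are therefore equivalent to the validity of

$$\psi_1{\restriction}1\land\psi_2{\restriction}2\land\mathbb E[[z\notin\{1,2\}]]=\mathbf 0\ \Rightarrow\ \psi
\qquad\text{and}\qquad
(\forall n\ge0.\ \psi{\restriction}n)\land\mathbb E[[z<0]]=\mathbf 0\ \Rightarrow\ \psi' .$$

The side conditions of Consequence are already in $\mathcal F$. ∎

For $\psi\in\mathcal F$, obtain $\psi^C\in\mathcal F$ by replacing each $\mathbb E[f]$ with $\mathbb E[\kappa_Cf]$, where $\kappa_Cf=\sum_r\kappa_C(\bar x,r)\cdot f[r/\bar x]$. By associativity, $m\vDash\psi^C$ iff $mK_C\vDash\psi$.

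**Lemma 5.2.** *If $\vdash_{\mathcal F}$ derives the point triple of $C$, then $\vdash_{\mathcal F}\langle\psi^C\rangle\,C\,\langle\psi\rangle$ for every $\psi\in\mathcal F$.*

*Proof.* Put $\psi$ in negation normal form and use induction.

- For $\mathbb E[f]=t$, weaken the postcondition of the point triple to $\mathbb E[f]=(\kappa_Cf)[s/\bar x]$ and apply Linear.
- For $\mathbb E[f]\neq t$, use the previous case for $\mathbb E[f]=a$ with $a$ fresh, and apply Exists with guard $a\ne t$.
- The first case with $f=t=\mathbf 0$ gives $\langle\top\rangle C\langle\top\rangle$. For a pure $\theta$, apply Exists to this triple with an unused variable and guard $\theta$.

The connectives and quantifiers are handled by Conj, Disj, Exists, and Forall. ∎

**Theorem 5.3 (First-Order Completeness).** *Over every semiring, for all $\varphi,\psi\in\mathcal F$,*

$$\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle\quad\iff\quad\vdash_{\mathcal F}\langle\varphi\rangle\,C\,\langle\psi\rangle .$$

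*Proof.* Soundness was shown above. For array-free $f$, the assertion $\mathsf{Is}(f)$ implies $\mathsf{Is}(f\kappa_C)^C$. So Lemma 5.2 lets us lift point triples in $\vdash_{\mathcal F}$ for such $f$. The proof of Lemma 4.7 uses Scale and Choice only through these liftings, and its other triples are first-order. Hence $\vdash_{\mathcal F}$ derives all point triples. Finally, if the given triple is valid then $\varphi\Rightarrow\psi^C$, and Lemma 5.2 and Consequence complete the derivation. ∎

## 6 Minimality of the Assertion Language

We now show that quantification over arrays is forced on any expressive language that contains OL's own connectives. The *flat atoms* are

$$A,\qquad a=u,\qquad a_1+a_2\doteq a_3,\qquad a_1\cdot a_2=a_3,\qquad w(j)=a\quad(w\text{ unary}).$$

Write $\mu(t)$ for $\lceil\mathsf{true}\rceil^{(t)}$. Over every semiring, the first four have these native equivalents:

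$$\mathsf{Sat}\lceil A\rceil,\quad\mathsf{Sat}(\mu(a)\land\mu(u)),\quad\mathsf{Sat}\big((\mu(a_1)\oplus\mu(a_2))\land\mu(a_3)\big),\quad\mathsf{Sat}\big((a_1\odot\mu(a_2))\land\mu(a_3)\big).\tag{1}$$

In each case a model exists only if the atom is true. If it is true, a collection supported on one state is a model.

**Lemma 6.1 (Flattening).** *Every assertion without free arrays is effectively equivalent to one built from flat atoms and atoms $\mathsf{Wt}(\bar x=s,a)$ using $\neg,\land,\exists$. For pure assertions, flat atoms suffice.*

The proof is in Appendix A. For the rest of this section, assume that the semiring is total, so that every function from states to weights is a collection.

Let $z$ be a new program variable. Write $m^0$ for the copy of $m$ on the states with $z=0$. The *reservoir* $R$ has weight $\mathsf{top}$ at each state $(\bar0,j)$ with $j\neq0$, and $\mathbf 0$ elsewhere. The collections of the form $m^0+R$ are exactly the models of the native assertion

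$$\mathsf{Full}\triangleq\Box(z=0\lor\bar x=\bar0)\ \land\ \forall j.\ \mathsf{Wt}\big(z\ne0\land(j=0\lor z=j),\ \mathsf{top}\big).$$

**Theorem 6.2 (Normal Form).** *For every $\varphi\in\mathcal L$ without free arrays, one can compute $\nu\in\mathcal N$ over $\bar x,z$ such that, under every valuation,*

$$m\vDash\varphi\quad\iff\quad m^0+R\vDash\nu .$$

*Proof.* Flatten $\varphi$, and rename its bound arrays to distinct variables $w_1,\dots,w_k$. We store $w_l(j)$ as the weight of the state $(\bar0,(k+1)j+l)$. These states are distinct and lie in the support of $R$. Let $Z_l$ be the formula $z\equiv l\pmod{k+1}$.

Define a translation $(\cdot)^\circ$ that commutes with $\neg$, $\land$, and integer and weight quantifiers. It uses (1) on array-free flat atoms, and otherwise

$$\begin{aligned}
\mathsf{Wt}(\bar x=s,a)^\circ&=\mathsf{Wt}(z=0\land\bar x=s,\ a),\\
(w_l(j)=a)^\circ&=\mathsf{Wt}(z=(k+1)j+l,\ a),\\
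(\exists w_l.\,\chi)^\circ&=\chi^\circ\oplus\Box Z_l .
\end{aligned}$$

For a valuation $\rho$ and $I\subseteq\{1,\dots,k\}$, let $M(\rho,I)$ be $m^0+R$ with the arrays $\rho(w_l)$, for $l\in I$, stored in place of $\mathsf{top}$. Let $\chi$ be a subformula, and let $I$ index the array quantifiers that enclose it. We claim that, under $\rho$,

$$m\vDash\chi\iff M(\rho,I)\vDash\chi^\circ .$$

The proof is by induction on $\chi$. Every case is immediate except $\exists w_l.\chi'$, where $l\notin I$. Consider the decompositions $M(\rho,I)=M'+M''$ with $M''$ supported in $Z_l$. Outside $Z_l$, the collection $M'$ equals $M(\rho,I)$. By (S3), it vanishes wherever $M(\rho,I)$ does. The remaining states are those that store $w_l$. There $M'$ can take arbitrary values, since every $u$ has a $u'$ with $u+u'=\mathsf{top}$.

So $M'$ ranges exactly over the collections $M(\rho[w_l\mapsto h],I\cup\{l\})$ for $h:\mathbb Z\to U$. The induction hypothesis proves the claim, and we take $\nu=\varphi^\circ$. ∎

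Expressiveness is not in general necessary for completeness [Bergstra and Tucker 1982], so we also examine what completeness itself requires. An *interpolant* for $\langle\varphi\rangle\,C_1;C_2\,\langle\psi\rangle$ is a set of collections $\vartheta$ such that $\langle\varphi\rangle C_1\langle\vartheta\rangle$ and $\langle\vartheta\rangle C_2\langle\psi\rangle$ are both valid. Define

$$\mathsf{Refill}\triangleq\mathsf{skip}+\Big(\bar x:=\bar0;\ \mathsf{assume}\ \mathsf{top};\ \big((z:=1;(z:=z+1)^\star)+(z:=-1;(z:=z-1)^\star)\big)\Big).$$

Call $m$ *saturating* if $|m|\cdot\mathsf{top}=\mathsf{top}$. This includes every collection of mass $\mathbf 1$, and over $\mathsf{Bool}$ and $\mathsf{Nat}$ it includes every nonzero collection. For such $m$, we have $m^0K_{\mathsf{Refill}}=m^0+R$. By (1), there is a native assertion $G$ stating that the part of a collection with $z=0$ is saturating.

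**Corollary 6.3 (Minimality).** *Let $\varphi$ and $\nu$ be as in Theorem 6.2.*

1. *$\mathsf{post}(\mathsf{assume}\ z=0,\ \mathsf{Full}\land\nu)=\{m^0\mid m\vDash\varphi\}$. So every expressive language containing $\mathcal N$ defines $\varphi$, with a spare variable held at $0$.*
2. *$\varphi$ is valid iff $\mathsf{Full}\Rightarrow\nu$ is valid. So an oracle for $\mathcal N$ suffices in Theorem 4.8.*
3. *The native triple*
$$\langle\mathsf{Full}\land G\land\nu\rangle\ \ \mathsf{assume}\ z=0;\ \mathsf{Refill}\ \ \langle\nu\rangle$$
*is valid. Each of its interpolants $\vartheta$ satisfies $m^0\vDash\vartheta\iff m\vDash\varphi$ for all saturating $m$.*
4. *If $\varphi$ is pure, then it has a native equivalent that needs no spare variable.*

*Proof.* Parts 1 and 2 are immediate. For the oracle, first close side conditions universally over their free arrays.

For part 3, the program maps every model of the precondition to itself, so the triple is valid. Let $m$ be saturating. If $m\vDash\varphi$, then $m^0+R$ satisfies the precondition, so $m^0\vDash\vartheta$. If $m^0\vDash\vartheta$, then $m^0+R=m^0K_{\mathsf{Refill}}\vDash\nu$, so $m\vDash\varphi$.

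For part 4, $\varphi$ mentions no program variable. So we may apply the construction with $z=x_d$ and with $\bar x$ the remaining, possibly empty, list. Then $\varphi$ is equivalent to $\mathsf{Sat}(\mathsf{Full}\land\nu)$. ∎

Together with Theorem 4.5, part 1 shows that loops impose no extra requirement. Strongest postconditions of a single $\mathsf{assume}$ statement already account for all of $\mathcal L$.

## 7 Case Study: The Six Models

It remains to decide when $\mathcal L$ is really stronger than $\mathcal N$.

### 7.1 Models in Which the Native Connectives Suffice

**Theorem 7.1.** *Over $\mathsf{Det}$, $\mathsf{Prob}$, $\mathsf{Trop}$, and $\mathsf{Lang}$ with at least two letters, $\mathcal N$ is expressive. Every valid native triple has a derivation whose assertions and side conditions are all native. In the last three models, every $\mathcal L$-assertion without free arrays has equivalents in both $\mathcal N$ and $\mathcal F$.*

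*Proof.* For the last three models, Appendix B gives a formula $\mathsf{Dec}(a,j,c)$ with equivalents in both $\mathcal N$ and $\mathcal F$. Its truth does not depend on the collection. For each $a$ it defines a function $j\mapsto c$, and every function $\mathbb Z\to U$ arises in this way.

Flatten an assertion. Replace each $\exists w$ by $\exists a_w$, and each $w(j)=c$ by $\mathsf{Dec}(a_w,j,c)$. The result has an equivalent in $\mathcal N$ by (1). It has one in $\mathcal F$ because $\mathsf{Wt}(\bar x=s,a)$ is equivalent to $\mathbb E[[\bar x=s]]=a$. Expressiveness now follows from Theorem 4.5. The same replacement removes the one free array from the derivation in Theorem 4.8, and it preserves the validity of the side conditions.

Over $\mathsf{Det}$, we are essentially in Cook's setting. A collection is $\mathbf 0$ or $\eta(\sigma)$, so it is coded by integers, and a sum is defined iff at most one term is nonzero. By induction, every array-free assertion is an arithmetical relation between this code and its logical variables. Conversely, each such relation is native. To see this, distinguish cases on the weight variables using (1), and write each case as $(\mu(\mathbf 0)\land\mathsf{Sat}\lceil A\rceil)\lor\lceil P\rceil$. In Theorems 4.5 and 4.8, replace $w(s)$ by $[i=1\land s=q]$, replace $\exists w$ by $\exists i,q$, and replace $\varphi@w$ by the arithmetical form of $\varphi$.

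In all four models, we now have a derivation in which every assertion has a native equivalent. In each rule instance, replace the assertions substituted for the metavariables by those equivalents. Replace each guard by $\mathsf{Sat}\,\theta'$, where $\theta'$ is its native equivalent. The terms displayed in the rules are already native, so each instance becomes native. Consequence reconnects successive steps. ∎

In particular, $\mathcal F$ over $\mathsf{Prob}$ is an expressive language for probabilistic Hoare logic with loops. Its formulas describe probabilities and expected values, and quantify only over integers and reals.

### 7.2 Models in Which They Do Not

Over $\mathsf{Bool}$ or $\mathsf{Nat}$, let $\mathcal K$ be the least class of sets of collections that:

- contains $\lceil P\rceil^{(u)}$ for every set of states $P$, definable or not, and every weight $u$;
- is closed under complement, countable unions, countable outcome conjunctions, and $\odot$ on either side.

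Since $U$ is countable, every native assertion denotes a member of $\mathcal K$ under every valuation.

Take two program variables $x,z$. Identify $Y\subseteq\mathbb N$ with the collection that has weight $\mathbf 1$ at $(n,0)$ for $n\in Y$, and $\mathbf 0$ elsewhere. For $\alpha\in2^{\mathbb N}$, let $D_\alpha\subseteq\mathbb N$ be the set of codes of the finite prefixes of $\alpha$. Distinct sets $D_\alpha$ have finite intersection. Appendix C proves the following.

**Lemma 7.2.** *Let $\vartheta\in\mathcal K$ and $S\subseteq2^{\mathbb N}$. Suppose that, for every $\alpha$ and every infinite $H\subseteq D_\alpha$, we have $H\vDash\vartheta$ iff $\alpha\in S$. Then $S$ is $\boldsymbol\Sigma^1_3$.*

**Theorem 7.3 (Incompleteness).** *Over $\mathsf{Bool}$ and over $\mathsf{Nat}$, some valid native triple has no interpolant in $\mathcal K$. Any derivation of it in the system of Zilberstein [2025] applies Seq with an intermediate assertion outside $\mathcal K$, or applies Choice or Exists with an uncountable index set. In particular, $\mathcal N$ is not expressive, and the rules of Section 4.2 are incomplete when restricted to $\mathcal N$.*

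*Proof.* There is a lightface $\Sigma^1_3$ set that is universal for the $\boldsymbol\Sigma^1_3$ subsets of $2^{\mathbb N}$ [Moschovakis 2009]. Let $S$ be the complement of its diagonal. Then $S$ is definable in second-order arithmetic without parameters, but it is not $\boldsymbol\Sigma^1_3$.

Arrays simulate set quantifiers, by reading $w(j)\neq\mathbf 0$ as membership. So there is a closed $\varphi\in\mathcal L$, over the single variable $x$, expressing

$$\exists\alpha\in S.\ \ \forall i.\ \big(\mathbb E[[x=i]]\ne\mathbf 0\Rightarrow i\in D_\alpha\big).$$

An infinite $H\subseteq D_\alpha$ is contained in no other $D_\beta$, so it satisfies $\varphi$ iff $\alpha\in S$. Take the triple given for $\varphi$ by Corollary 6.3(3). Each of its interpolants satisfies the hypothesis on $H$ and $S$ in Lemma 7.2, so none belongs to $\mathcal K$.

Now consider a derivation of a triple for $C_1;C_2$ whose intermediate assertions lie in $\mathcal K$ and whose index sets are countable. We show by induction that the triple has an interpolant in $\mathcal K$. The last rule is Seq or a structural rule.

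- Seq supplies an interpolant, and Consequence keeps the one for its premise.
- For False and True, take the empty set and $\top$, respectively.
- For Scale, Disj, Conj, Choice, and Exists, apply the rule's connective to the interpolants of the premises.
- For Constancy, conjoin the rule's $\Box P$ to the interpolant of the premise.

In the last two cases, the same rule proves both halves valid. So our triple has no such derivation. A native derivation would give one, by the proof of Theorem 4.2. Finally, the strongest postcondition of the first command is an interpolant, so $\mathcal N$ is not expressive. ∎

## 8 Related Work

**Outcome Logic and Hyperproperties.** The semantics, connectives, and rules of Section 4 come from Zilberstein [2025], whose completeness proof also fixes the initial collection before reasoning about the program. Hyper Hoare Logic [Dardinier and Müller 2024] corresponds to the Boolean model and is likewise complete for semantic assertions.

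The closest syntactic result is that of Dardinier et al. [2026]. They report that their relational extension, unlike Hyper Hoare Logic, is relatively complete for syntactic assertions. It handles branching by running the branches as separate programs, and its assertions quantify over states and values but have no outcome conjunction. The tagging in Lemma 5.1 is related to that treatment of branches. Theorem 5.3 keeps single-program triples and covers every semiring, while Theorem 4.8 also covers arbitrary nesting of $\oplus$ and negation.

**Probabilistic and Weighted Programs.** Den Hartog [2002] proved completeness without loops, and Barthe et al. [2018] proved it with loops for semantic assertions. Sun et al. [2024] treat loops by computing weakest preterms of probabilistic expressions, which is the closest precedent for Section 5 over $\mathsf{Prob}$. Theorem 7.1 also gives closure under strongest postconditions, in the presence of OL's connectives.

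Lemma 4.3 adapts the encoding of loops by sums and products of Batz et al. [2021] to weighted programs [Batz et al. 2022]. Ahrens et al. [2026] develop an assertion language for automated verification of weighted programs; its formulas denote weightings of states rather than properties of collections. The Linear rule rests on the duality of Kozen [1985], which also underlies the weakest preconditions of Zhang et al. [2024].

**Relative Completeness and Expressivity.** Recording the initial state in logical variables goes back to Gorelick [1975]. Wand [1978] showed that Hoare Logic can be incomplete for lack of intermediate assertions. Theorem 7.3 shows that this happens in OL even over full arithmetic and with infinitary connectives.

**Splitting as Quantification.** Kuncak and Rinard [2004] showed that spatial conjunction can simulate second-order quantifiers, and team logic is similarly strong [Kontinen and Nurmi 2011]. Theorem 6.2 adapts that idea to weights. Our lower bound uses the theorem of Silver [1970]. It was suggested by Soare's [1969] infinite sets with no subset of higher Turing degree, and by Sabok's [2012] analysis of the projective complexity of Ramsey null sets.

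## 9 Conclusion, Limitations, and Future Work

Outcome Logic is relatively complete in Cook's original sense over every semiring that it admits. Arrays of weights suffice for this, and their strength is necessary over total semirings. In four of the six standard models the original connectives already provide what is needed, and in the other two they do not.

**Scope.** We treat finitely many integer variables, with assignment as the atomic action. Heaps, recursion, and total correctness are not covered. Minimality is proved for total semirings and, through Theorem 7.1, for $\mathsf{Prob}$. It fails for $\mathsf{Det}$, and we have not classified other partial semirings.

**Automation.** The oracle is highly undecidable, and our short derivations put the difficulty of a specification into one entailment. The triple in Theorem 7.3 is also far from everyday specifications. It would be useful to find the simplest triple without a native interpolant, and to determine over which semirings the Linear rule can be dropped.

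## References

- E. Ahrens, S. Rode, P. Schröer, J.-P. Katoen. 2026. Towards a deductive verification infrastructure for weighted programming. arXiv:2608.18971.
- G. Barthe, T. Espitau, M. Gaboardi, B. Grégoire, J. Hsu, P.-Y. Strub. 2018. An assertion-based program logic for probabilistic programs. *ESOP*.
- K. Batz, A. Gallus, B. L. Kaminski, J.-P. Katoen, T. Winkler. 2022. Weighted programming. *PACMPL* 6 (OOPSLA1).
- K. Batz, B. L. Kaminski, J.-P. Katoen, C. Matheja. 2021. Relatively complete verification of probabilistic programs. *PACMPL* 5 (POPL).
- J. A. Bergstra, J. V. Tucker. 1982. Expressiveness and the completeness of Hoare's logic. *JCSS* 25.
- S. A. Cook. 1978. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7.
- T. Dardinier, M. Martinček, P. Müller. 2026. Hyper Hoare Logic, relationally. arXiv:2612.08364.
- T. Dardinier, P. Müller. 2024. Hyper Hoare Logic: (dis-)proving program hyperproperties. *PACMPL* 8 (PLDI).
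- R. W. Floyd. 1967. Assigning meanings to programs. *Proc. Symp. Appl. Math.* 19.
- G. A. Gorelick. 1975. A complete axiomatic system for proving assertions about recursive and non-recursive programs. Technical report, University of Toronto.
- J. den Hartog. 2002. *Probabilistic Extensions of Semantical Models*. PhD thesis, Vrije Universiteit Amsterdam.
- C. A. R. Hoare. 1969. An axiomatic basis for computer programming. *CACM* 12.
- A. S. Kechris. 1995. *Classical Descriptive Set Theory*. Springer.
- J. Kontinen, V. Nurmi. 2011. Team logic and second-order logic. *Fundam. Inform.* 106.
- D. Kozen. 1985. A probabilistic PDL. *JCSS* 30.
- V. Kuncak, M. Rinard. 2004. On spatial conjunction as second-order logic. arXiv:cs/0410073.
- Y. N. Moschovakis. 2009. *Descriptive Set Theory*, 2nd ed. AMS.
- M. Sabok. 2012. Complexity of Ramsey null sets. *Adv. Math.* 230.
- J. Silver. 1970. Every analytic set is Ramsey. *J. Symb. Logic* 35.
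- R. I. Soare. 1969. Sets with no subset of higher degree. *J. Symb. Logic* 34.
- X. Sun, X. Su, X. Bian, A. Cui. 2024. On the relative completeness of satisfaction-based probabilistic Hoare logic with while loop. arXiv:2406.16054.
- M. Wand. 1978. A new incompleteness result for Hoare's system. *JACM* 25.
- L. Zhang, N. Zilberstein, B. L. Kaminski, A. Silva. 2024. Quantitative weakest hyper pre. *PACMPL* 8 (OOPSLA2).
- N. Zilberstein. 2025. Outcome Logic: a unified approach to the metatheory of program logics with branching effects. *TOPLAS*. doi:10.1145/3743131.
- N. Zilberstein, D. Dreyer, A. Silva. 2023. Outcome Logic: a unifying foundation for correctness and incorrectness reasoning. *PACMPL* 7 (OOPSLA1).

## Appendix A: Syntactic Encodings

**Proof of Lemma 4.3.** For atomic commands, the equations of Section 3 are already terms. Put

$$\kappa_{C_1;C_2}(s,r)=\textstyle\sum_q\kappa_{C_1}(s,q)\cdot\kappa_{C_2}(q,r),\qquad\kappa_{C_1+C_2}(s,r)=\kappa_{C_1}(s,r)+\kappa_{C_2}(s,r).$$

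Fix an arithmetical coding that gives each finite sequence of states exactly one code. Let $\mathit{Path}(k,n,s,r)$ say that $n\ge0$ and that $k$ codes a sequence of $n+1$ states from $s$ to $r$. Let $\mathit{Step}(k,j,q,q')$ say that entries $j$ and $j+1$ of that sequence are $q$ and $q'$. Put

$$\begin{aligned}
\pi_C(n,s,r)&=\textstyle\sum_k\,[\mathit{Path}(k,n,s,r)]\cdot\prod_{j<n}\sum_{q,q'}[\mathit{Step}(k,j,q,q')]\cdot\kappa_C(q,q'),\\
\kappa_{C^{\langle e,e'\rangle}}(s,r)&=\textstyle\sum_n\pi_{\mathsf{assume}\ e;\,C}(n,s,r)\cdot e'(r).
\end{aligned}$$

The first term sums the weights of all paths of length $n$, counting each once and multiplying in order. By (S1) and induction on $n$, this sum is defined and equals $K_C^n(s,r)$. It is $\mathbf 0$ for $n<0$. The remaining sums exist by well-formedness. Each clause uses each subterm once, so the construction takes polynomial time. ∎

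**Proof of Lemma 4.4.** Rename bound variables away from $f$. The operation $(\cdot)@f$ fixes pure atoms, sends $\top$ to $\mathsf{true}$, and commutes with $\neg,\land,\exists$. With fresh arrays $w,w'$, the other clauses are

$$\begin{aligned}
(\mathbb E[g]=t)@f&\ \triangleq\ \textstyle\sum_sf(s)\cdot g[s/\bar x]=t\\
\lceil P\rceil^{(t)}@f&\ \triangleq\ \textstyle\sum_sf(s)=t\ \land\ \forall s.\,(f(s)=\mathbf 0\lor P[s/\bar x])\\
(\varphi\oplus\psi)@f&\ \triangleq\ \exists w,w'.\ (\forall s.\ w(s)+w'(s)\doteq f(s))\land\varphi@w\land\psi@w'\\
(\textstyle\bigoplus_{\bar\imath}\varphi)@f&\ \triangleq\ \exists w.\ (\forall s.\ \textstyle\sum_{\bar\imath}w(\bar\imath,s)\doteq f(s))\land\forall\bar\imath.\ \varphi@w(\bar\imath,\cdot)\\
(t\odot\varphi)@f&\ \triangleq\ \exists w.\ \mathsf{Coll}(w)\land(\forall s.\ t\cdot w(s)=f(s))\land\varphi@w
\end{aligned}$$

and symmetrically for $\varphi\odot t$. Each clause restates the semantics of its connective. In the clauses for $\oplus$ and $\bigoplus$, the parts are collections by (S1), since their sum is one. So the induction hypothesis applies. Each subformula is translated once, which gives the time bound. ∎

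**Proof of Lemma 6.1.** The assertion $\varphi$ is equivalent to

$$\exists w.\ (\forall s.\,\exists a.\ \mathsf{Wt}(\bar x=s,a)\land w(s)=a)\land\varphi@w ,$$

so it suffices to flatten pure assertions. Arithmetical pairing makes all arrays unary. Equality and order between weight variables are definable from $+$ and $\mathbf 0$. We express $t=a$ by induction on $t$, naming subterms with quantified variables.

- The cases of literals, variables, array entries, and binary products are direct.
- $[A]=a$ is $(A\land a=\mathbf 1)\lor(\neg A\land a=\mathbf 0)$.
- $\prod_{i<E}f=a$ says that some $w$ has $w(0)=\mathbf 1$, has $w(i+1)=w(i)\cdot f$ for $0\le i<E$, and has $w(\max(E,0))=a$.
- Enumerate the integer tuples arithmetically as $\bar\imath_0,\bar\imath_1,\dots$. Then $\sum_{\bar\imath}f\doteq a$ says that some $w$ has $w(0)=\mathbf 0$, has $w(n)+f(\bar\imath_n)\doteq w(n+1)$ for all $n\ge0$, and has $a$ as the least upper bound of $\{w(n)\mid n\ge0\}$.

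Finally, a binary or countable sum evaluates to $a$ iff either it is defined with value $a$, or it has no defined value and $a=\mathbf 0$. ∎

## Appendix B: Encoding an Array in One Weight

**Real weights.** We first define $\mathit{Rat}(k,n,c)$, stating that $k\ge0$, $n\ge1$, and $c$ is the real number $k/n$.

Over $\mathsf{Prob}$, the relation "$n$ copies of $a$ sum to $c$" is defined in $\mathcal F$ by $\sum_i[0\le i<n]\cdot a\doteq c$. It is defined in $\mathcal N$ by

$$\mathsf{Sat}\big(\mu(c)\land\textstyle\bigoplus_i[0\le i<n]\odot\mu(a)\big).$$

Over $\mathsf{Trop}$, the same relation on reals is the pure formula $\prod_{i<n}a=c$, which has a native equivalent by Corollary 6.3(4). In both models, $\mathit{Rat}(k,n,c)$ says that, for some $a$, $n$ copies of $a$ give the real number $1$ and $k$ copies give $c$. The usual order on reals is the natural order or its reverse, so it too is definable in both fragments.

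Using these relations, define

$$X_a=\{\,l\in\mathbb N\mid k/4^{l+1}\le a<(k+1)/4^{l+1}\text{ for some }k\equiv1\ (\mathrm{mod}\ 4)\,\},$$

where both fractions are required to be weights. Every $X\subseteq\mathbb N$ equals $X_a$ for $a=\sum_{l\in X}4^{-l-1}$, because $\lfloor4^{l+1}a\rfloor\bmod4$ is then $1$ if $l\in X$ and $0$ otherwise.

Let $\mathsf{Dec}(a,j,c)$ say that $c$ is the supremum, in the usual order, of the weights $k/n$ for which the code of $(j,k,n)$ lies in $X_a$. The empty supremum is $0$. This defines a function for each $a$. To obtain a given $h:\mathbb Z\to U$, take $X$ to be the set of codes of the triples $(j,k,n)$ with $k/n\le h(j)$.

**Formal languages.** Let $\gamma_0,\gamma_1$ be distinct letters, and let $j\mapsto n_j$ be an arithmetical bijection $\mathbb Z\to\mathbb N$. Let $\mathsf{Dec}(a,j,c)$ say that $c$ is the largest language with

$$\big(\textstyle\prod_{i<n_j}\{\gamma_0\}\big)\cdot\{\gamma_1\}\cdot c\ \le\ a .$$

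This is a pure formula of $\mathcal F$, so it has a native equivalent by Corollary 6.3(4). The largest such $c$ always exists. No word $\gamma_0^{n}\gamma_1$ is a prefix of another, so $a=\bigcup_j\gamma_0^{n_j}\gamma_1\,h(j)$ decodes to any given $h$. ∎

## Appendix C: Proof of Lemma 7.2

Give $\mathcal P(\mathbb N)$ the Cantor topology. We use **Silver's theorem** [Silver 1970; Kechris 1995]: if $T\subseteq\mathcal P(\mathbb N)$ is analytic and $D$ is infinite, then there is an infinite $H\subseteq D$ whose infinite subsets are either all in $T$ or all outside $T$.

**Step 1: Traces.** The set $\vartheta$ has a countable well-founded construction tree. For each node $p$, let $T_p$ be the set of $Y\subseteq\mathbb N$ that satisfy the assertion at $p$.

The trace of an atom is Borel. Scaling by $\mathbf 1$ has no effect, so we delete such nodes. After scaling by any other weight, no state has weight $\mathbf 1$, so the trace is contained in $\{\emptyset\}$ and is Borel. We treat those nodes as leaves.

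Every other node satisfies $T_p=F_p((T_q)_q)$, where $q$ ranges over its children and $F_p$ is complement, union, or the operation

$$(T_q)_q\ \mapsto\ \{\textstyle\bigcup_qY_q\mid Y_q\in T_q\text{ for all }q\}.$$

Over $\mathsf{Nat}$, the $Y_q$ are also required to be pairwise disjoint. This describes outcome conjunction, because every summand of the collection $Y$ is a subset of $Y$. Each $F_p$ sends Borel sets to an analytic set. Each is also *local*: whether $Y\in F_p((T_q)_q)$ depends only on the sets $T_q\cap\mathcal P(Y)$.

**Step 2: Analytic sets become Borel.** Write $Y\subseteq^*H$ if $Y\setminus H$ is finite. Call an infinite $H$ *good for* $T$ if $T\cap\{Y\mid Y\subseteq^*H\}$ is Borel. Goodness passes from $H$ to every infinite $H'\subseteq^*H$.

Let $T$ be analytic and $D$ infinite. We find a good subset of $D$. Put $L_0=D$. Given $L_k$, let $h_k=\min L_k$. Apply Silver's theorem to $\{Z\mid N\cup Z\in T\}$ for each of the finitely many $N\subseteq\{0,\dots,h_k\}$ in turn. This yields an infinite $L_{k+1}\subseteq L_k\setminus\{h_k\}$ such that, for each such $N$, membership in $T$ is constant on

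$$Q_{k,N}=\{N\cup Z\mid Z\subseteq L_{k+1}\text{ infinite}\}.$$

Let $H=\{h_0,h_1,\dots\}$. Every infinite $Y\subseteq^*H$ belongs to one of the countably many Borel sets $Q_{k,N}$, and there are only countably many finite sets $Y$. Hence $H$ is good for $T$.

**Step 3: All traces become Borel.** Say that $T$ is *tame* if every infinite set has a subset that is good for $T$. Given countably many tame sets and an infinite $D$, one subset of $D$ is good for all of them. Indeed, choose $D\supseteq H_0\supseteq H_1\supseteq\cdots$ with $H_n$ good for the $n$-th set. Then pick distinct elements, one from each $H_n$. The resulting set $H$ satisfies $H\subseteq^*H_n$ for all $n$.

We show by well-founded induction that every $T_p$ is tame. Leaves are Borel, hence tame. At an inner node, given $D$, choose $H\subseteq D$ good for all the children, and let $B_q=T_q\cap\{Y\mid Y\subseteq^*H\}$. By locality, $T_p$ agrees on $\{Y\mid Y\subseteq^*H\}$ with the analytic set $F_p((B_q)_q)$. By Step 2, some $H'\subseteq H$ is good for that analytic set, and hence for $T_p$.

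The tree is countable, so every infinite set has a subset that is good for all the $T_p$ at once.

**Step 4: Counting quantifiers.** Let $V\subseteq\mathbb N^{\mathbb N}\times\mathcal P(\mathbb N)$ be a universal analytic set, with sections $V_\gamma$. A family $(\gamma_p)_p$ is a *certificate for* $H$ if, for every node $p$ and every $Y\subseteq H$,

$$Y\in V_{\gamma_p}\iff\begin{cases}Y\in T_p&\text{if }p\text{ is a leaf},\\ Y\in F_p((V_{\gamma_q})_q)&\text{otherwise}.\end{cases}$$

By induction and locality, any certificate satisfies $V_{\gamma_p}\cap\mathcal P(H)=T_p\cap\mathcal P(H)$ at every node. If $H$ is good for all the $T_p$, then a certificate exists: choose $\gamma_p$ with $V_{\gamma_p}=T_p\cap\mathcal P(H)$.

Each side of the displayed equivalence is analytic or coanalytic in $Y$ and $(\gamma_p)_p$. There are countably many nodes, and $Y$ is quantified universally. So being a certificate is a $\boldsymbol\Pi^1_2$ condition on $H$ and $(\gamma_p)_p$. Finally, we claim that

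$$\alpha\in S\iff\exists H\ \exists(\gamma_p)_p.\ \ H\subseteq D_\alpha\text{ is infinite},\ \ (\gamma_p)_p\text{ is a certificate for }H,\ \text{ and }H\in V_{\gamma_{\mathrm{root}}}.$$

If $\alpha\in S$, take $H\subseteq D_\alpha$ good for all the traces, by Step 3. It has a certificate, and $H\vDash\vartheta$ by hypothesis, so the right side holds. Conversely, the right side gives an infinite $H\subseteq D_\alpha$ with $H\vDash\vartheta$, so $\alpha\in S$. The right side is a $\boldsymbol\Sigma^1_3$ condition on $\alpha$, which proves the lemma. ∎
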